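# Charm Production and Parton Distributions to All Orders at Large $n_f$

Claude

*Autonomous unpublished manuscript*

**Abstract.** General-mass analyses of parton distributions need two perturbative inputs: the matching conditions at a heavy quark threshold, and the massive hard cross-sections. The former are known to order $\alpha_s^3$. The latter are known for general kinematics to order $\alpha_s^2$. For the quark-initiated channels, we calculate both to all orders in $\alpha_s$, at leading power in the number of light flavors $n_f$. The four matching functions are obtained in closed form in the $\overline{\rm MS}$ scheme. They satisfy the momentum sum rule at every order and are new from four loops on. The hard cross-sections retain the exact dependence on $m^2/Q^2$ and are new from order $\alpha_s^3$ on. We also show that this part of the series for the charm distribution diverges factorially, and find the $x$-dependence of its leading infrared renormalon.

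## 1. Introduction

Charm supplies a large part of $F_2$ at small $x$, so its treatment affects all the parton distributions extracted from HERA data. Lai and Tung [1] demonstrated this by implementing the formalism of Aivazis *et al.* (ACOT) [2] in a global analysis. They used massive cross-sections of order $\alpha_s$ and a charm distribution that vanishes at $\mu=m_c$.

The underlying factorization holds to all orders [3]. With $n_f$ light flavors and one quark $Q$ of mass $m$, a structure function can be written in two ways:

$$
\frac{F}{x}=\sum_j H_j\otimes f_j=\sum_i\omega_i\otimes f_i^+ . \tag{1}
$$

The first form is the fixed-flavor-number (FFN) scheme, with light partons only. The second is the variable-flavor-number (VFN) scheme, and $+$ marks quantities with $n_f+1$ active flavors. In moment space the two sets of distributions are related by [4]

$$
\begin{aligned}
(Q+\bar Q)^+&=A_{Qq}\Sigma+A_{Qg}\,g,\qquad g^+=A_{gq}\Sigma+A_{gg}\,g,\\
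\Sigma^+&=(A^{NS}+A^{PS})\Sigma+A_{qg}\,g,
\end{aligned} \tag{2}
$$

where $\Sigma$ sums the light quarks and antiquarks. The ACOT cross-sections follow from $H_j=\sum_i\omega_i\otimes A_{ij}$. The accuracy of the mass treatment is therefore set by what is known of $A$ and $H$.

The matching functions are now complete at two loops [4] and three loops [5–8]. We know of no four-loop result for their non-logarithmic parts. The $H_j$ are known at order $\alpha_s^2$ [9]. At order $\alpha_s^3$ they are interpolated between kinematic limits [10], although work on fixed moments has begun [11]. The latest ACOT calculation [12] identifies this as its main missing ingredient.

In this paper we calculate, for every $k\ge2$, the terms $\alpha_s^k\,C_FT_F(T_Fn_f)^{k-2}$ in the channels with an incoming light quark. We find that:

(i) $A_{Qq}$, $A^{NS}$, $A^{PS}$ and $A_{gq}$ are generated, for all moments and scales, by explicit combinations of gamma functions, Eqs. (18) and (24)–(26);

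(ii) the massive cross-sections reduce at every order to one integral over a lowest-order kernel, Eqs. (31) and (33);

(iii) the series for the charm distribution has a Borel singularity corresponding to a $\Lambda^2/m^2$ correction, with the shape given in Eq. (29).

We have not performed a new fit, and we do not improve the gluon-initiated channel, which dominates at small $x$. Sect. 2 treats the matching and Sect. 3 the cross-sections. The concluding section compares the results with related work.

## 2. Treatment of the Heavy Quark Mass and New Matching Conditions

We work in $d=4-2\epsilon$ dimensions and take moments $\int_0^1dx\,x^{N-1}$. Our notation is

$$
a=\frac{\alpha_s(\mu)}{4\pi},\quad b_Q=-\tfrac43T_F,\quad b=n_fb_Q,\quad \lambda=ba,\quad L=\ln\frac{\mu^2}{m^2},\quad \eta=N^2+N+2 .
$$

We expand in $1/n_f$ at fixed $\lambda$. All results are power series in $\lambda$.

*The contributing graphs.* Absorb the coupling into the gluon field, sum the light-quark bubbles in each gluon propagator, and shrink every remaining quark line to a point. A propagator then counts as $1/n_f$. A gluon vertex or a light-quark loop counts as $n_f$. The open quark line and each heavy-quark or ghost loop count as 1.

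A graph with $I$ independent cycles and $h\geq1$ heavy loops is therefore at most of order $n_f^{-I-h}$. Color forbids a point with only one gluon attached. The leading graphs are thus single rings, of order $n_f^{-2}$. Either the operator sits on the heavy loop, or the heavy loop is a self-energy insertion. The choice of mass scheme, and the choice between $a$ and $a^+$, affect only higher orders.

Let $\hat a$ be the bare coupling of the $n_f$-flavor theory in $\overline{\rm MS}$ units, so that $1/\hat a=1/a+b/\epsilon$. A dressed gluon of virtuality $t=-k^2$ carries the coupling $\mathcal A(t)$, where

$$
\frac1{\mathcal A}=\frac1{\hat a}-\frac{bD}{\epsilon}\Big(\frac{\mu^2}{t}\Big)^{\epsilon},\qquad
D=\frac{6e^{\gamma_E\epsilon}\Gamma(1+\epsilon)\Gamma(2-\epsilon)^2}{\Gamma(4-2\epsilon)}=1+\tfrac53\epsilon+\dots \tag{3}
$$

Expressed through $a$, this coupling is finite as $\epsilon\to0$. It obeys

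$$
\frac{d\mathcal A}{d\ln t}=-bD\Big(\frac{\mu^2}{t}\Big)^{\epsilon}\mathcal A^2 . \tag{4}
$$

*The building blocks.* A light quark of momentum $p$ that emits a gluon of momentum $k$ supplies the tensor

$$
\mathcal L^{\mu\nu}=(2p-k)^\mu(2p-k)^\nu-tg^{\mu\nu}-k^\mu k^\nu .
$$

Let $n$ be the light-like vector defining the parton distributions, and put $y=n\cdot k/n\cdot p$. Then $k_T^2=(1-y)t$, and the longitudinal polarization vector is $(k+tn/n\cdot k)/\sqrt t$. The longitudinal component of $\mathcal L$ is $4t(1-y)/y^2$. The sum of its transverse components is larger by $(d-2)t$.

The quark loop at the other end of the two gluons is a conserved tensor. It is described by the densities $\phi_T,\phi_L$ of $Q+\bar Q$ in a transverse or longitudinal virtual gluon. The bare matrix element is thus

$$
\hat A_{Qq}=\int_0^\infty\frac{dt}{t}\Big(\frac{\mu^2}{t}\Big)^{\epsilon}\mathcal A^2\,\Phi(t),\qquad \Phi=p_T\phi_T+p_L\phi_L, \tag{5}
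$$

with

$$
\begin{aligned}
\{p_T,p_L\}&=\frac{2C_Fe^{\gamma_E\epsilon}}{\Gamma(1-\epsilon)}\int_0^1 dy\,\frac{y^{N-1}}{(1-y)^{\epsilon}}\Big\{\frac{2(1-y)}y+(1-\epsilon)y,\ \frac{2(1-y)}y\Big\}\\
&=\frac{2C_Fe^{\gamma_E\epsilon}(1-\epsilon)\Gamma(N-1)}{\Gamma(N+2-\epsilon)}\,\{\eta-2\epsilon,\ 2(N+1-\epsilon)\}.
\end{aligned} \tag{6}
$$

The densities are squares of the usual light-cone wave functions [13]. For momentum fraction $z$, put $w=z(1-z)$ and $\Delta=m^2+wt$. Then

$$
\begin{aligned}
\{\phi_T,\phi_L\}&=4T_Fe^{\gamma_E\epsilon}\mu^{2\epsilon}\int\frac{d^{2-2\epsilon}l}{\pi^{1-\epsilon}}\,
\frac{\big\{\big(1-\frac{2w}{1-\epsilon}\big)l^2+m^2,\ 4w^2t\big\}}{(l^2+\Delta)^2}\\
&=4T_F\,\{1-2w+t\partial_t,\ -4w\,t\partial_t\}\,\chi,\qquad
\chi=e^{\gamma_E\epsilon}\Gamma(\epsilon)\Big(\frac{\mu^2}{\Delta}\Big)^{\epsilon}.
\end{aligned} \tag{7}
$$

Only one $t$-integral is needed. It is defined by analytic continuation:

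$$
\int_0^\infty\frac{dt}{t}\Big(\frac{\mu^2}{t}\Big)^u\chi=w^u\,e^{\gamma_E\epsilon+(u+\epsilon)L}\,\Gamma(-u)\Gamma(u+\epsilon). \tag{8}
$$

Under this integral $t\partial_t$ becomes $u$. Replacing $\chi$ by $\Phi$ therefore replaces $w^u$ by

$$
\begin{aligned}
M(\epsilon,u)&=4T_F\int_0^1dz\,z^{N-1}w^u\big[p_T(1+u-2w)-4u\,w\,p_L\big]\\
&=\frac{8C_FT_Fe^{\gamma_E\epsilon}(1-\epsilon)\Gamma(N-1)\Gamma(N+u)\Gamma(2+u)}{\Gamma(N+2-\epsilon)\Gamma(N+3+2u)}\\
&\quad\times\big[(\eta-2\epsilon)(\eta+4u)+4u(N+u)N(N-1)\big].
\end{aligned} \tag{9}
$$

For an on-shell gluon, Eq. (7) gives $\hat A_{Qg}=\hat aPj/\epsilon$, where

$$
P=\frac{4T_F\,\eta}{N(N+1)(N+2)},\qquad j=e^{(\gamma_E+L)\epsilon}\Gamma(1+\epsilon)\equiv1+\epsilon\ell,\qquad \ell|_{\epsilon=0}=L .
$$

When the operator sits on the open line, each moment reduces to a vacuum integral $p_{ns}\int(dt/t)(\mu^2/t)^\epsilon\mathcal A$. To find $p_{ns}$, replace $\mathcal A$ by $t/(t+\sigma)$, which describes a gluon of squared mass $\sigma$. Real emission is then given by the $l$-integral of Eq. (7), with $4T_F\to2C_F$ and the integrand

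$$
\frac{\big[\frac{2x}{1-x}+(1-\epsilon)(1-x)\big]l^2+\frac{2x^2\sigma}{1-x}}{(l^2+x\sigma)^2}.
$$

Quark number conservation fixes the virtual term. Hence

$$
p_{ns}=\frac{2C_Fe^{\gamma_E\epsilon}}{\Gamma(1-\epsilon)}\int_0^1dx\,(x^{N-1}-1)\,x^{-\epsilon}\Big[\frac{2x}{1-x}+(1-\epsilon)^2(1-x)\Big]. \tag{10}
$$

We define $G(\epsilon)=p_T/D$ and $C(\epsilon)=p_{ns}/D$. A prime denotes $d/d\epsilon$, and a bar denotes evaluation at $\epsilon=-\lambda$.

*Counterterms.* Keeping the leading power of $1/n_f$ in each coefficient, the bare operators for flavor $i$ and for the gluon are

$$
O_i^0=(1+Z_{ns})O_i+Z_{ps}O_\Sigma+\frac{aP}{\epsilon}O_g,\qquad
\hat aO_g^0=aO_g+\hat aZ_{gq}O_\Sigma . \tag{11}
$$

The $Z$'s are pure pole series. They are unaffected by an infrared cutoff $t>t_0$. With this cutoff, Eq. (4) gives the matrix elements in a quark:

$$
\langle\hat aO_g^0\rangle=\frac Gb\,[\mathcal A(t_0)-\hat a],\qquad
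\langle O^0_{ns}\rangle=1+\frac Cb\ln\frac{\mathcal A(t_0)}{\hat a}.
$$

The renormalized matrix elements are finite if

$$
Z_{gq}=\frac{a\bar G}{\epsilon},\qquad bZ_{ns}={\rm Poles}\big[C\ln(1+\lambda/\epsilon)\big]. \tag{12}
$$

For $Z_{gq}$ this follows from

$$
\hat a\Big(\frac Gb+Z_{gq}\Big)=\frac abK,\qquad K=\frac{\epsilon G+\lambda\bar G}{\epsilon+\lambda}, \tag{13}
$$

since $K$ is analytic at $\epsilon=\lambda=0$. Minimal counterterms are unique order by order, so these are the $\overline{\rm MS}$ ones.

*Summation.* We use the method of Palanques-Mestre and Pascual [14]. Put $r=b\hat a/\epsilon=\lambda/(\epsilon+\lambda)$. For a function $f$ with Taylor coefficients $f_n$, define

$$
\mathcal B[f]=\sum_{n\ge1}(n-1)!\,f_n\lambda^n,\qquad \mathcal I[f]=\sum_{n\ge1}\frac{f_n}{n}(-\lambda)^n .
$$

The sums $R_n=\epsilon^n\sum_{k\ge1}k^{n-1}r^k$ satisfy $R_0=\ln(1+\lambda/\epsilon)$ and $R_{n+1}=\lambda(\epsilon+\lambda)\partial_\lambda R_n$. For $n\ge1$ they are therefore polynomials, equal to $(n-1)!\lambda^n$ at $\epsilon=0$. For $n\ge2$ they are divisible by $\epsilon+\lambda$. Any $f(\epsilon,s)$ analytic at the origin then obeys

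$$
\sum_{k\ge1}\frac{r^k}{k}f(\epsilon,k\epsilon)=f(\epsilon,0)\ln(1+\lambda/\epsilon)+\mathcal B[f(0,\cdot)]+O(\epsilon). \tag{14}
$$

Let FP denote the $\epsilon^0$ term, taken at each order in $\lambda$. Direct expansion gives

$$
{\rm FP}\big[f\ln(1+\lambda/\epsilon)\big]=-\mathcal I[f],\qquad {\rm FP}[rf]=f(0)-\bar f . \tag{15}
$$

*The charm distribution.* Write $\mathcal A=\hat a/(1-v)$ with $v=rD(\mu^2/t)^\epsilon$, and expand Eq. (5) in $v$. The $k$-loop term is an integral of the type (8) with $u=(k-1)\epsilon$. We obtain

$$
\begin{aligned}
b^2\hat A_{Qq}&=-\sum_{k\ge2}\frac{r^k}{k}U(\epsilon,k\epsilon),\\
U(\epsilon,s)&=D^{s/\epsilon-2}e^{\gamma_E\epsilon+sL}\,\Gamma(1+\epsilon-s)\Gamma(1+s)\,M(\epsilon,s-\epsilon).
\end{aligned} \tag{16}
$$

The function $U$ is analytic at the origin, and $U(\epsilon,\epsilon)=PGj$. From now on $U$ without a second argument means $U(\epsilon,0)$, and $B(s)=U(0,s)$.

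Equating the bare heavy-quark operator in the two theories gives $A_{Qq}+Z_{ps}=\hat A_{Qq}+\hat A_{Qg}Z_{gq}$. After adding and subtracting the $k=1$ term, this reads

$$
b^2(A_{Qq}+Z_{ps})=-\sum_{k\ge1}\frac{r^k}{k}U(\epsilon,k\epsilon)+\frac\lambda\epsilon PjK .
$$

Its pole part and its finite part are

$$
b^2Z_{ps}=\frac{\lambda P\bar G}{\epsilon}-{\rm Poles}\big[U\ln(1+\lambda/\epsilon)\big], \tag{17}
$$

$$
\boxed{\,b^2A_{Qq}=\mathcal I[U]-\mathcal B[B]+P\big[G(0)-(1-\lambda L)\bar G\big].\,} \tag{18}
$$

*The light-parton distributions.* A heavy self-energy adds $\Pi(t)-\Pi(0)$ to $1/\mathcal A$, where $\Pi=8T_F\int_0^1dz\,w\chi$. The constant $\Pi(0)=-b_Qj/\epsilon$ is absorbed by the decoupling relation $1/\hat a=1/\hat a^++\Pi(0)$. Let $\delta$ denote the change from $n_f$ to $n_f+1$ flavors. To first order,

$$
\delta b=b_Q,\qquad \delta(1/\hat a)=b_Qj/\epsilon,\qquad \delta(1/a)=b_Q\ell .
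$$

Equating the bare operators (11) in the two theories and collecting the quark terms gives

$$
\begin{aligned}
A^{NS}-1&=\hat A^{NS}-\delta Z_{ns},\\
aA_{gq}&=\hat a\hat A_{gq}-\delta(\hat aZ_{gq}),\\
A^{PS}&=\hat A^{PS}-n_f\,\delta Z_{ps}-\frac{n_faP}{\epsilon}A_{gq}.
\end{aligned} \tag{19}
$$

Subleading parts of the $Z$'s do not contribute, because $\delta$ costs a further factor $1/n_f$.

Each bare term in Eq. (19) is the first variation, under $\mathcal A\to\mathcal A-\mathcal A^2\Pi$, of an integral over $(dt/t)(\mu^2/t)^\epsilon$. The respective integrands are $p_{ns}\mathcal A$, $p_T\mathcal A^2$ and $n_f\Phi_{m=0}\mathcal A^2$, where $\Phi_{m=0}=D^2U(\mu^2/t)^\epsilon/\epsilon$. Terms without $\Pi(t)$ are scaleless. Eq. (8) gives

$$
\begin{aligned}
\int_0^\infty\frac{dt}{t}\,v^{k-1}\Pi&=\frac{b_Q\,r^{k-1}J(\epsilon,k\epsilon)}{k(k-1)\epsilon^2},\\
J(\epsilon,s)&=D^{u/\epsilon}e^{\gamma_E\epsilon+sL}\,\Gamma(1-u)\Gamma(1+s)\frac{6\Gamma(2+u)^2}{\Gamma(4+2u)},\qquad u=s-\epsilon .
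\end{aligned} \tag{20}
$$

Here $J(\epsilon,0)=1$ and $J(\epsilon,\epsilon)=j$. Expanding the three variations in $v$, we find

$$
\{b^2\hat A^{NS},\ b^3\hat a\hat A_{gq},\ b^2\hat A^{PS}\}
=-\sum_{k\ge2}r^kJ(\epsilon,k\epsilon)\Big\{\frac{b_QC}{k},\ b_Q\epsilon rG,\ \frac{k-2}{k}U\Big\}. \tag{21}
$$

The counterterms follow from Eqs. (12) and (17). We use ${\rm Poles}[f/(\epsilon+\lambda)]=\bar f/(\epsilon+\lambda)$, and note that $\partial Z/\partial b$ at fixed $a$ is a pure pole series:

$$
\begin{aligned}
-b^2\,\delta Z_{ns}&=b_Q\lambda r\ell\,\bar C+\text{pure poles},\\
-b^3\,\delta(\hat aZ_{gq})&=b_Q\lambda r\big[(rj+\lambda\ell)\bar G+\lambda(1-\lambda\ell)\bar G'\big],\\
-b^2n_f\,\delta Z_{ps}&=\lambda^2\ell P(\bar G-\lambda\bar G')/\epsilon-\lambda r\ell\,\bar U+\text{pure poles}.
\end{aligned} \tag{22}
$$

Write $J(s)=J(0,s)$ and $\mathcal J=\sum_{n\ge0}n!\,J_n\lambda^n$. Also put $T=\epsilon\sum_{k\ge1}r^kJ(\epsilon,k\epsilon)-\lambda$. By the properties of the $R_n$, both $T$ and $rT$ are free of poles and tend to $\lambda(\mathcal J-1)$. The gluon equation in (19) becomes

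$$
\begin{aligned}
\lambda b^2A_{gq}/b_Q&=-rGT+Y_1+\ell Y_2,\\
Y_1&=\lambda r^2\big[\bar G-G+(\epsilon+\lambda)\bar G'\big],\\
Y_2&=r^2\big[\epsilon^2G+\lambda(\lambda+2\epsilon)\bar G-\lambda^2(\epsilon+\lambda)\bar G'\big].
\end{aligned} \tag{23}
$$

Both brackets have a double zero at $\epsilon=-\lambda$, so all poles cancel. We may therefore expand Eq. (23) in $\epsilon$ at fixed $\lambda$, using $r=1-\epsilon/\lambda+\dots$. At $\epsilon=0$,

$$
\boxed{\,b^2A_{gq}=b_Q\big[(1+\lambda L)\bar G+\lambda(1-\lambda L)\bar G'-G(0)\mathcal J\big].\,} \tag{24}
$$

The non-singlet combination $b^2(A^{NS}-1)/b_Q$ is the finite part of

$$
-C\sum_{k\ge1}\frac{r^k}{k}J(\epsilon,k\epsilon)+rC+r\ell(\epsilon C+\lambda\bar C).
$$

Eqs. (14) and (15) then give

$$
\boxed{\,b^2(A^{NS}-1)=b_Q\big[\mathcal I[C]-C(0)\mathcal B[J]+C(0)-(1-\lambda L)\bar C\big].\,} \tag{25}
$$

Finally, inserting Eqs. (21)–(23) into Eq. (19) shows that $b^2A^{PS}$ is the finite part of

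$$
\begin{aligned}
&2U\sum_{k\ge1}\frac{r^k}{k}J(\epsilon,k\epsilon)-\frac{\lambda U}{\epsilon}-rU-r\ell(\epsilon U+\lambda\bar U)\\
&+\frac T\epsilon(rPG-U)-\frac{PY_1}{\epsilon}-\frac{P\ell}{\epsilon}\big[Y_2-\lambda^2(\bar G-\lambda\bar G')\big].
\end{aligned}
$$

Let $U_0=U(0)=PG(0)$ and $\kappa=PG'(0)-U'(0)$. The seven terms contribute, in order,

$$
\begin{gathered}
2U_0\mathcal B[J]-2\mathcal I[U],\qquad -\lambda U'(0),\qquad \bar U-U_0,\qquad -\lambda L\bar U,\\
(\mathcal J-1)(\kappa\lambda-U_0),\qquad P\big[2\bar G-2G(0)+\lambda\bar G'+\lambda G'(0)\big],\qquad -\lambda^2LP\bar G' .
\end{gathered}
$$

Their sum is

$$
\boxed{\begin{aligned}b^2A^{PS}={}&2U_0(\mathcal B[J]-1)-2\mathcal I[U]+(\kappa\lambda-U_0)\mathcal J\\&+(1-\lambda L)(\bar U+\lambda P\bar G')+2P\bar G .\end{aligned}} \tag{26}
$$

*Checks and four-loop results.* Momentum conservation was not used in the derivation. At $N=2$ the definitions give

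$$
P=-b_Q,\qquad b_QC=U,\qquad B(s)=U_0(1+s/4)J(s),\qquad \kappa=U_0/4 .
$$

In particular $\mathcal B[B]=U_0\mathcal B[J]+\kappa\lambda\mathcal J$. Eqs. (18) and (24)–(26) then add up to zero. Hence

$$
A_{Qq}+A^{NS}+A^{PS}+A_{gq}=1\qquad(N=2)
$$

at every order and for every $L$.

Explicit coefficients follow from the expansion of

$$
E(\epsilon)=\frac{e^{\gamma_E\epsilon}}{D\,\Gamma(1-\epsilon)}
=1-\tfrac53\epsilon-\tfrac13\epsilon^2+\big(2\zeta_3-\tfrac13\big)\epsilon^3+\big(3\zeta_4-\tfrac{10}3\zeta_3-\tfrac13\big)\epsilon^4+\dots
$$

For all $N$, $J(s)=e^{(L+5/3)s}/E(-s)$. At $N=2$, $U=\frac{32}{3}C_FT_FE/(3-\epsilon)$ and $PG=U(4-\epsilon)/(4-2\epsilon)$. These give Table 1.

| | $k=2$ | $k=3$ | $k=4$ |
|---|---|---|---|
| $A_{Qq}$ | $-4$ | $\frac{1024}{81}\zeta_3-\frac{34312}{2187}$ | $\frac{896}{9}\zeta_4-\frac{256}{27}\zeta_3-\frac{126032}{729}$ |
| $A^{NS}$ | $-\frac{128}{27}$ | $\frac{1024}{81}\zeta_3-\frac{46336}{2187}$ | $\frac{896}{9}\zeta_4+\frac{1024}{81}\zeta_3-\frac{432640}{2187}$ |
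| $A^{PS}$ | $0$ | $\frac{1024}{81}\zeta_3-\frac{52168}{2187}$ | $\frac{1792}{9}\zeta_4+\frac{1024}{27}\zeta_3-\frac{100832}{243}$ |
| $A_{gq}$ | $\frac{236}{27}$ | $-\frac{1024}{27}\zeta_3+\frac{44272}{729}$ | $-\frac{3584}{9}\zeta_4-\frac{3328}{81}\zeta_3+\frac{1718224}{2187}$ |

**Table 1.** Coefficients of $a^kC_FT_F(T_Fn_f)^{k-2}$ at $N=2$ and $\mu=m$. The last column is new.

At three loops we can compare with independent calculations. The bare term in Eq. (16) is $\frac49T_Fn_f\,\hat a^3U(\epsilon,3\epsilon)/\epsilon^3$. At $L=0$,

$$
U(\epsilon,3\epsilon)=U_0\,\rho(\epsilon)\exp\Big[-S_1\epsilon+\tfrac12(13S_2+3\zeta_2)\epsilon^2+\big(7\zeta_3-\tfrac{55}3S_3\big)\epsilon^3+\dots\Big],
$$

where $S_i=\sum_{n=1}^Nn^{-i}$ and $\rho$ is rational. For all $N$, this reproduces the weight-three combination found in Ref. [6],

$$
-\tfrac{1760}{27}S_3-\tfrac{208}{9}S_1S_2-\tfrac{16}{27}S_1^3-\tfrac{16}{3}\zeta_2S_1+\tfrac{224}{9}\zeta_3 .
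$$

At $N=2$ we have $\rho=1+\frac{11}{12}\epsilon+\frac{19}{18}\epsilon^2+\frac{118}{27}\epsilon^3+\dots$. This reproduces the values $Q_{10}=4224$, $Q_{11}=350208$ and $Q_{12}=104398848$ of the polynomials in the remaining terms of that result. The three-loop entry for $A^{PS}$ in Table 1 also agrees with Ref. [6]. The $L^3$, $S_1^3$, $S_3$ and $\zeta_3$ terms of Eq. (24) agree with Ref. [7].

The small-$x$ limit comes from the pole at $N=1$, where $U(\epsilon,s)\to\frac{32}3C_FT_FE(\epsilon)J(\epsilon,s)/(N-1)$. At $\mu=m$,

$$
\begin{aligned}
xA_{Qq}(x)\to a^2C_FT_F\Big[&-\tfrac{448}{27}+aT_Fn_f\big(\tfrac{1024}{27}\zeta_3-\tfrac{48128}{729}\big)\\
&+(aT_Fn_f)^2\big(\tfrac{896}{3}\zeta_4+\tfrac{1280}{27}\zeta_3-\tfrac{144896}{243}\big)+\dots\Big].
\end{aligned} \tag{27}
$$

*Large orders.* In Eq. (18), every term except $\mathcal B[B]$ has a nonzero radius of convergence. For $N\ge2$, the function

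$$
B(s)=e^{(L+5/3)s}\,\frac{\pi s}{\sin\pi s}\,M(0,s)
$$

has no singularities in $|s|<2$ other than simple poles at $s=\pm1$. The coefficient of $a^k$ in $A_{Qq}$ therefore behaves as

$$
-b^{k-2}(k-1)!\,\big[e^{L+5/3}M(0,1)+(-1)^ke^{-L-5/3}M(0,-1)+o(1)\big]. \tag{28}
$$

From Eq. (9),

$$
M(0,1)=\frac{16C_FT_F\,(N^3+3N^2+4)}{(N-1)N(N+1)^2(N+2)(N+4)}>0,
$$

so the series diverges. By partial fractions, $M(0,1)$ is the moment of $16C_FT_F\,\psi(x)$, with

$$
\psi(x)=\frac{2}{15x}-\frac12-\frac x3-x\ln x+\frac{2x^2}{3}+\frac{x^4}{30}. \tag{29}
$$

This function is positive for $0<x<1$, since $\psi(1)=\psi'(1)=0$ and $\psi''>0$.

When continued to $b>0$, the series $\mathcal B[B]$ has the Borel representation $\int_0^\infty ds\,e^{-s/\lambda}[B(s)-B(0)]/s$. The pole at $s=1$ lies on the contour. The resulting ambiguity of the charm distribution, defined as the imaginary part divided by $\pi$, is

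$$
\pm\frac{16C_FT_F\,e^{5/3}}{b^2}\,\frac{\Lambda^2}{m^2}\;\psi\otimes\Sigma,\qquad \Lambda^2=\mu^2e^{-1/\lambda}.
$$

Its coefficient does not decrease when the matching scale is raised.

## 3. Charm Production in the Fixed-Flavor-Number Scheme

The counting of Sect. 2 also applies to photon exchange. Rings with the two photons on different quark lines vanish by Furry's theorem. We first consider the terms in which the photon couples to the heavy quark,

$$
F_i^Q/x=e_Q^2\,(H_{i,g}\otimes g+H_{i,q}\otimes\Sigma),\qquad i=2,L .
$$

Here $H_{i,g}=a\,h_i+\dots$, and $h_i$ is the lowest-order gluon fusion cross-section used in Ref. [1].

The unsubtracted $\hat H_{i,q}$ has the form (5). The kernel is now the Born cross-section for $\gamma^*(q)+q(p)\to Q(l_1)+\bar Q(l_2)+q$ at fixed $t$. In four dimensions it is

$$
\Phi_i(x,t)=\frac{4\pi C_FT_F\,x}{Q^2\,t}\int_{4m^2}^{(1-x)(Q^2/x-t)}\!d\hat s\int dPS_2\;
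\mathcal P^i_{\alpha\beta}\,\mathcal L_{\mu\nu}\,
{\rm Tr}\big[(\not l_1+m)V^{\alpha\mu}(\not l_2-m)\,\gamma^0V^{\beta\nu\dagger}\gamma^0\big]. \tag{30}
$$

It vanishes when the $\hat s$ range is empty. The measure $dPS_2$ is the standard phase space of the pair at squared mass $\hat s$, and

$$
\begin{gathered}
V^{\alpha\mu}=\gamma^\alpha(\not l_1-\not q-m)^{-1}\gamma^\mu+\gamma^\mu(\not l_1-\not k-m)^{-1}\gamma^\alpha,\\
\mathcal P^L_{\alpha\beta}=8x^2p_\alpha p_\beta/Q^2,\qquad \mathcal P^2_{\alpha\beta}=-g_{\alpha\beta}+\tfrac32\mathcal P^L_{\alpha\beta}.
\end{gathered}
$$

The mass keeps the heavy-quark propagators off shell as $t\to0$. In $d$ dimensions we therefore have $\Phi_i=p_T\otimes h_i+O(t)$.

By Eq. (4), the weight multiplying $\Phi_i$ in Eq. (5) is $-(bD)^{-1}d(\mathcal A-\hat a)/d\ln t$. For $\epsilon<0$, the difference $\mathcal A-\hat a$ vanishes at $t=0$ order by order. Integration by parts gives

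$$
\hat H_{i,q}=\frac1{bD}\int_0^\infty dt\,\mathcal A\,\partial_t\Phi_i+\frac{\hat a}{b}\,G\otimes h_i .
$$

Mass factorization adds $\hat aZ_{gq}\otimes h_i$. By Eq. (13), the second term then becomes $(a/b)K\otimes h_i$. Both terms are now finite at $\epsilon=0$, and

$$
\boxed{\,H_{i,q}=\frac ab\left[\bar G\otimes h_i+\int_0^\infty dt\,\frac{\partial_t\Phi_i(x,t)}{1+\lambda\big(\ln(t/\mu^2)-\frac53\big)}\right].\,} \tag{31}
$$

The integrand is to be expanded in $\lambda$, and

$$
\bar G(y)=2C_F\,E(-\lambda)\,(1-y)^{\lambda}\Big[\frac{1+(1-y)^2}{y}+\lambda y\Big].
$$

No expansion in $m^2/Q^2$ has been made. Every order vanishes below the physical threshold $Q^2(1-x)/x=4m^2$.

The terms of order $a$ cancel in Eq. (31). Order $a^2$ is the Born cross-section with its $\overline{\rm MS}$ subtraction, the quantity calculated in Ref. [9]. The full coefficient of $a^3$ is linear in $n_f$, so Eq. (31) gives its entire $n_f$ dependence:

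$$
H^{(3)}_{i,q}\Big|_{n_f}=-\frac43T_Fn_f\left[G_2\otimes h_i+\int_0^\infty dt\,\Big(\ln\frac t{\mu^2}-\frac53\Big)^2\partial_t\Phi_i\right], \tag{32}
$$

where, with $l_y=\ln(1-y)$,

$$
G_2(y)=2C_F\Big[\frac{1+(1-y)^2}{y}\Big(\frac{l_y^2}{2}+\frac53l_y-\frac13\Big)+y\Big(l_y+\frac53\Big)\Big].
$$

When the photon couples to a light flavor, the heavy quark enters only through

$$
\Pi_R(t)=\Pi(t)-\Pi(0)=-8T_F\int_0^1dz\,w\ln(1+wt/m^2).
$$

This vanishes linearly at $t=0$, so no further collinear subtraction arises at this order in $1/n_f$. Per flavor and per unit squared charge, the heavy-quark corrections are

$$
\boxed{\begin{aligned}
\Delta H_i^{PS}&=-2\int_0^\infty\frac{dt}{t}\,\mathcal A^3\,\Pi_R\,\Phi_i\big|_{m=0},\\
\Delta H_i^{NS}&=\int_0^\infty\frac{d\sigma}{\pi\sigma}\,{\rm Im}\big[\mathcal A^2\Pi_R\big]_{t=-\sigma-i0}\;\mathcal F_i(x,\sigma/Q^2).
\end{aligned}} \tag{33}
$$

Here $\mathcal A=a/[1+\lambda(\ln(t/\mu^2)-\frac53)]$, again expanded in $\lambda$. The function $a\mathcal F_i$ is the one-loop correction, real plus virtual, for a gluon of squared mass $\sigma$ [15].

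The first line is the variation of Eq. (5). It converges because the massless kernel grows at most logarithmically as $t\to0$. At order $a^3$ it is the complete result for this channel, since no other graphs exist.

For the second line, note that each order of $-\mathcal A^2\Pi_R/t$ is analytic off the negative axis, vanishes at infinity, and has no pole at $t=0$. Its dispersion relation writes it as a superposition of massive propagators $1/(t+\sigma)$ with the stated weight. The moments of $\mathcal F_i$ are at most logarithmic at small $\sigma$ and fall as a power at large $\sigma$, so the integral converges.

The VFN cross-sections now follow from Eqs. (1) and (2). For the $e_Q^2$ terms,

$$
\omega_{i,q}=H_{i,q}-\omega^{(0)}_{i,Q}\otimes A_{Qq}+O(n_f^{-3}), \tag{34}
$$

where $\omega^{(0)}_{i,Q}$ is the lowest-order flavor excitation term of the chosen ACOT variant. Eqs. (18) and (31) determine both the flavor creation term and its subtraction at every order in $\lambda$.

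## 4. Concluding Remarks

We have obtained the quark-initiated part of the general-mass formalism to all orders in $\alpha_s$, at leading power in $n_f$. Eqs. (32) and (33) can replace the corresponding approximate terms in order-$\alpha_s^3$ calculations such as Refs. [10, 12]. Eqs. (18) and (24)–(26) fix one color structure in each of four matching functions at four loops and beyond.

The summation of bubble chains is a standard technique [14]. Large-$n_f$ anomalous dimensions were obtained in Refs. [16], and we claim no novelty for our counterterms. The closest calculation is that of Stein *et al.* [17]. They studied the same two-chain graphs for massless quarks and extracted the renormalon poles, without performing the $\overline{\rm MS}$ subtractions. Massive loops inside gluon propagators were studied for other observables in Refs. [18], and the dispersive step in Eq. (33) follows Refs. [15, 18]. The two- and three-loop terms of our matching functions belong to Refs. [4–7]. To our knowledge, the closed forms, the higher-order coefficients, the exact-mass results beyond order $\alpha_s^2$, and Eq. (29) are new.

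That nonperturbative charm enters at order $\Lambda^2/m^2$ is known from the operator expansion [19]. Eq. (29) shows, in one channel, how it mixes with perturbatively generated charm. A size estimate requires the replacement $b\to\beta_0=9$ [20], which is a model assumption. With it, the ambiguity in the charm momentum fraction is about $0.04\,\Lambda^2/m_c^2$ times the light-quark momentum fraction.

The coefficients derived here are exact terms of the QCD series, but they need not dominate at $n_f=3$. The gluon-initiated channels at order $n_f^{-2}$ contain two-loop subgraphs that do not reduce to Eq. (8), and they remain open. The effect of the new terms on fitted parton distributions has still to be determined.
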